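\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\Ze}{\mathbb O}
\newcommand{\D}{\mathscr D}
\newcommand{\Dco}{\mathscr D^{co}}
\newcommand{\Ew}{\mathcal E^w}
\newcommand{\blk}[2]{\begin{pmatrix}#1\,\Id_2&\Ze_2\\ \Ze_2&#2\,\Id_2\end{pmatrix}}

\title{\bf Fundamental solutions for the Dirac equation in power-law
spacetimes by means of a telescoping series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Yagdjian and Galstian for the
fundamental solutions of the Dirac operator, and for the solution of its Cauchy
problem, in the spacetime with scale factor $t^\ell$ and mass $m/t$. All real
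$\ell\neq1$ and all complex $m$ are covered. In characteristic coordinates the
Euler-Poisson-Darboux operator turns the series defining the kernel into a
telescoping series whose sum is a delta function. The proof needs neither the
hypergeometric equation nor boundary identities on the light cone.

\medskip
\noindent{\bf Keywords\ \ } Dirac equation $\cdot$ FLRW models $\cdot$
Euler-Poisson-Darboux equation $\cdot$ Riemann function
\end{abstract}

\section{Introduction. Main results}

An explicit propagator shows how a spin-$\frac12$ wave travels through an
expanding universe, both along the light cone and inside it. Yagdjian~\cite{Y20}
expressed the Dirac propagator of the de~Sitter spacetime through the flat wave
propagator, and recently applied the result to spherical waves~\cite{Y26}.
Yagdjian and Galstian~\cite{YG} obtained such formulas for the
Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes with power-law expansion
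or contraction. The purpose of this paper is to give a simpler proof of their
main results, Theorems~1.1--1.3 of \cite{YG}.

The metric is $dt^2-t^{2\ell}|dx|^2$, where $x\in\R^3$ and $t>0$. Throughout,
$\ell\in\R\setminus\{1\}$ and $m\in\mathbb C$. The Dirac operator is
\begin{equation}\label{D}
\D:=i\gamma^0\partial_t+it^{-\ell}\Gamma+i\frac{3\ell}{2t}\gamma^0-\frac mt\Id_4,
\qquad \Gamma:=\sum_{k=1}^3\gamma^k\partial_{x_k},
\end{equation}
where, in terms of the Pauli matrices $\sigma^k$ and the identity and zero
matrices $\Id_n$, $\Ze_n$,
\[
\gamma^0=\begin{pmatrix}\Id_2&\Ze_2\\ \Ze_2&-\Id_2\end{pmatrix},\qquad
\gamma^k=\begin{pmatrix}\Ze_2&\sigma^k\\ -\sigma^k&\Ze_2\end{pmatrix},
\quad k=1,2,3.
\]
The complementary operator introduced in \cite{YG} is
\begin{equation}\label{Dco}
\Dco:=it^{-\ell/2}\gamma^0M(t)\partial_t+it^{-3\ell/2}\,\Gamma M(t),
\qquad M(t):=\blk{t^{im}}{t^{-im}}.
\end{equation}
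Put $\phi(t):=t^{1-\ell}/(1-\ell)$. This function increases and has the sign of
$1-\ell$. The forward cone of a point $(x_0,t_0)$ is
\[
D_+(x_0,t_0):=\{(x,t)\in\R^3\times\R_+ : |x-x_0|\le\phi(t)-\phi(t_0)\}.
\]
We write $\theta$ for the Heaviside function and $\Ew(x,r)$ for the solution of
\[
\Ew_{rr}=\Delta\Ew,\qquad \Ew(x,0)=\delta(x),\qquad \Ew_r(x,0)=0.
\]
It is a smooth even function of $r\in\R$, whose value is a distribution
supported in $\{|x|\le|r|\}$.

All kernels below come from one function. For $\mu\in\mathbb C$, $\tau s>0$ and
$|r|\le\tau-s$ let
\begin{equation}\label{K}
K(r,\tau,s;\mu):=\left(\frac{(\tau+s)^2-r^2}{4s^2}\right)^{-\mu}
{}_2F_1(\mu,\mu;1;z),\qquad z:=\frac{(\tau-s)^2-r^2}{(\tau+s)^2-r^2},
\end{equation}
where the hypergeometric function is, by definition,
\begin{equation}\label{series}
{}_2F_1(\mu,\mu;1;z)=\sum_{n=0}^\infty c_n^2z^n,\qquad
c_0=1,\quad (n+1)c_{n+1}=(n+\mu)c_n,\qquad |z|<1.
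\end{equation}
The denominator of $z$ exceeds its nonnegative numerator by $4\tau s>0$. Hence
$0\le z<1$, the base of the power in \eqref{K} is positive, and $K$ is smooth in
a neighbourhood of its domain. With $\mu=im/(1-\ell)$ we set
\begin{equation}\label{EK}
E(r,t;b;m):=\frac{b^\ell}{2}K\big(r,\phi(t),\phi(b);\mu\big),\qquad
K_1(r,t;m;b):=\frac1{\phi(b)}K\big(r,\phi(t),\phi(b);\mu\big).
\end{equation}

The first theorem describes the retarded propagator.

\begin{theorem}\label{T1}
Let $x_0\in\R^3$ and $t_0>0$. Exactly one matrix distribution $\mathcal E_+$ on
$\R^3\times\R_+$ satisfies
\[
\D\,\mathcal E_+=\delta(x-x_0)\delta(t-t_0)\Id_4,\qquad
\operatorname{supp}\mathcal E_+\subseteq D_+(x_0,t_0).
\]
It is
\begin{multline*}
\mathcal E_+(x,t;x_0,t_0;m)=-2t_0^{\ell/2}\,\Dco\bigg[\theta(t-t_0)\\
\times\int_0^{\phi(t)-\phi(t_0)}
\blk{t_0^{-im}E(r,t;t_0;m)}{t_0^{im}E(r,t;t_0;-m)}\Ew(x-x_0,r)\,dr\bigg].
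\end{multline*}
\end{theorem}

In the next two theorems $\varepsilon>0$, and a solution means one whose entries
belong to $C^1([\varepsilon,\infty);\mathcal D'(\R^3))$.

\begin{theorem}\label{T2}
The problem $\D\,\mathcal E_+=\Ze_4$,
$\mathcal E_+|_{t=\varepsilon}=\delta(x-x_0)\Id_4$ has exactly one solution,
\begin{multline*}
\mathcal E_+(x,t;x_0;m;\varepsilon)
=-\frac{i\varepsilon^{1+\ell/2}}{1-\ell}\,\Dco\gamma^0\\
\times\int_0^{\phi(t)-\phi(\varepsilon)}
\blk{\varepsilon^{-im}K_1(r,t;m;\varepsilon)}{\varepsilon^{im}K_1(r,t;-m;\varepsilon)}
\Ew(x-x_0,r)\,dr .
\end{multline*}
\end{theorem}

For general data we need two operators, in which $*$ is convolution in $x$:
\begin{align*}
\mathcal G(m)[f]&:=-2\int_\varepsilon^tb^{\ell/2-im}\,db
\int_0^{\phi(t)-\phi(b)}E(r,t;b;m)\,\Ew(\cdot,r)*f(\cdot,b)\,dr,\\
\mathcal K_1(m)[\varphi]&:=-\frac{i\varepsilon^{1+\ell/2-im}}{1-\ell}
\int_0^{\phi(t)-\phi(\varepsilon)}K_1(r,t;m;\varepsilon)\,\Ew(\cdot,r)*\varphi\,dr .
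\end{align*}

\begin{theorem}\label{T3}
Let $\Psi_\varepsilon\in\mathcal D'(\R^3)^4$ and
$F\in C([\varepsilon,\infty);\mathcal D'(\R^3)^4)$. The problem $\D\Psi=F$,
$\Psi|_{t=\varepsilon}=\Psi_\varepsilon$ has exactly one solution,
\[
\Psi=\Dco\left\{\blk{\mathcal G(m)}{\mathcal G(-m)}[F]
+\gamma^0\blk{\mathcal K_1(m)}{\mathcal K_1(-m)}[\Psi_\varepsilon]\right\}.
\]
\end{theorem}

\begin{remark}
Two points matter when these formulas are compared with those of \cite{YG}.

(a) For $\ell<1$ the kernels \eqref{EK} are exactly those of \cite{YG}. For
$\ell>1$ the expressions there contain powers of negative numbers. Our
definition reads $\phi(b)^{2\mu}$ as $|\phi(b)|^{2\mu}$, and
$(1-\ell)^{\ell/(1-\ell)}\phi(b)^{\ell/(1-\ell)}$ as $b^\ell$.

(b) Theorems~1.1 and~1.2 of \cite{YG} are printed with $t_0^{-im}$ and
$\varepsilon^{-im}$, respectively, multiplying both blocks. The lower block
needs the opposite exponent, as in Theorem~1.3 and Section~3 of that paper.
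Otherwise the lower half of the source, or of the initial value, is multiplied
by $t_0^{-2im}$ or $\varepsilon^{-2im}$.
\end{remark}

The proof has three parts. Section~\ref{S2} computes $\D\Dco$ in conformal time,
where it reduces to a pair of Euler-Poisson-Darboux operators. Section~\ref{S3}
deduces the three theorems from a single scalar identity. Section~\ref{S4} proves
that identity and contains the main simplification. The kernel, extended by zero
outside the light cone, is a sum of products $h_n(p)h_n(q)$ of elementary
functions of the characteristic coordinates. Applying the operator makes this
sum telescope, and the one surviving term is the point source. Thus one
first-order recurrence gives the equation inside the cone, the conditions on the
cone, and the normalization at the vertex. The sign of $1-\ell$ plays no role.
Besides the properties of $\Ew$ stated above, we use only elementary
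distribution theory and linear ordinary differential equations.

\section{The complementary operator in conformal time}\label{S2}

In this section and the next, $\tau=\phi(t)$ and $\mu=im/(1-\ell)$. Then
$\partial_\tau=t^\ell\partial_t$ and $\mu/\tau=imt^{\ell-1}$. Let
\[
L_\mu:=\partial_\tau^2+\frac{2\mu}{\tau}\partial_\tau .
\]
The following factorization is due to \cite[Section~2]{YG}. We derive it by the
standard conformal rescaling of a spinor field (see, e.g., \cite{KP}).

\begin{lemma}\label{Lfac}
We have
\[
\D\Dco=-t^{-5\ell/2}M(t)\blk{(L_\mu-\Delta)}{(L_{-\mu}-\Delta)}.
\]
\end{lemma}

\begin{proof}
Definitions \eqref{D} and \eqref{Dco} can be written as the compositions
\[
\D=it^{-5\ell/2}\Big(\gamma^0\partial_\tau+\Gamma+\frac\mu\tau\Big)t^{3\ell/2},
\qquad \Dco=it^{-3\ell/2}\big(\gamma^0M\partial_\tau+\Gamma M\big).
\]
Since $(\gamma^0)^2=\Id_4$ and $dM/d\tau=(\mu/\tau)\gamma^0M$, the product of the
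two brackets is
\[
M\partial_\tau^2+\frac{2\mu}\tau\gamma^0M\partial_\tau+\Gamma^2M
+(\gamma^0\Gamma+\Gamma\gamma^0)\Big(M\partial_\tau+\frac\mu\tau\gamma^0M\Big).
\]
Now use $\gamma^0\Gamma+\Gamma\gamma^0=0$, $\Gamma^2=-\Delta\Id_4$ and
$\gamma^0M=M\gamma^0$.
\end{proof}

\section{Fundamental solutions and the Cauchy problem}\label{S3}

For $t\ge b>0$ put $s=\phi(b)$ and
\[
\Phi(t,b):=-b^{3\ell/2}M(b)^{-1}\int_0^{\tau-s}
\blk{K(r,\tau,s;\mu)}{K(r,\tau,s;-\mu)}\Ew(x,r)\,dr .
\]
This is a matrix distribution in $x$, supported in $\{|x|\le\tau-s\}$. It is
smooth in $(t,b)$, commutes with $\gamma^0$, and vanishes for $t=b$. By
\eqref{EK} and $(1-\ell)\phi(b)=b^{1-\ell}$, the expressions in
Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are, respectively,
\begin{gather}
\Dco\big[\theta(t-t_0)\Phi(t,t_0)\big],\qquad\qquad
i\,\Dco\Phi(t,\varepsilon)\gamma^0,\label{f12}\\
\Dco\left\{\int_\varepsilon^t\Phi(t,b)*F(b)\,db
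+i\Phi(t,\varepsilon)\gamma^0*\Psi_\varepsilon\right\}.\label{f3}
\end{gather}
Here we have taken $x_0=0$, as translation invariance allows.

\subsection*{Proof of Theorem~\ref{T1}}

Theorem~\ref{Tscalar} below, applied to $v(r)=\langle\Ew(\cdot,r),\psi\rangle$
for each $\psi\in C_0^\infty(\R^3)$, gives
\[
(L_{\pm\mu}-\Delta)\left[\theta(\tau-s)\int_0^{\tau-s}
K(r,\tau,s;\pm\mu)\,\Ew(x,r)\,dr\right]=\delta(x)\delta(\tau-s).
\]
Since $\delta(\tau-s)=b^\ell\delta(t-b)$, Lemma~\ref{Lfac} yields
\begin{equation}\label{fund}
\D\Dco\big[\theta(t-b)\Phi(t,b)\big]
=t^{-5\ell/2}M(t)\,b^{5\ell/2}M(b)^{-1}\delta(x)\delta(t-b)
=\delta(x)\delta(t-b)\Id_4 .
\end{equation}
Differential operators do not enlarge supports, so the first distribution in
\eqref{f12} has both required properties.

The difference of two distributions with these properties is supported in the
cone. Its Fourier transform in $x$ is therefore defined at each $\xi\in\R^3$ as a
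distribution in $t$. This transform solves a homogeneous linear system of
ordinary differential equations with smooth coefficients and invertible leading
coefficient $i\gamma^0$. It vanishes for $t<t_0$, so it vanishes
identically. \qed

\subsection*{Proof of Theorems~\ref{T2}, \ref{T3}}

Let $G(t,b):=\Dco\Phi(t,b)$ and $U(t,b):=iG(t,b)\gamma^0$. Since
$\Phi(b,b)=0$, the left-hand side of \eqref{fund} equals
\[
\D\big[\theta(t-b)G(t,b)\big]=\theta(t-b)\,\D G(t,b)+i\gamma^0G(b,b)\delta(t-b).
\]
Comparison with the right-hand side shows that
\begin{equation}\label{GU}
\D G=\D U=0\quad(t\ge b),\qquad i\gamma^0G(b,b)=U(b,b)=\delta(x)\Id_4 .
\end{equation}
The kernels $\Phi$, $G$ and $U$ are smooth in $(t,b)$ and compactly supported in
$x$, locally uniformly in $(t,b)$. Their convolutions with distributions may
therefore be differentiated by the usual rules. As $\Phi(t,t)=0$, expression
\eqref{f3} equals
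\[
\Psi(t)=\int_\varepsilon^tG(t,b)*F(b)\,db+U(t,\varepsilon)*\Psi_\varepsilon .
\]
This function is $C^1$ in $t$, and \eqref{GU} gives
$\Psi(\varepsilon)=\Psi_\varepsilon$ and $\D\Psi=i\gamma^0G(t,t)*F(t)=F(t)$.

For uniqueness write $\D=i\gamma^0(\partial_t-H(t))$, where $H(t)$ is a
differential operator in $x$ with symbol $H(t,\xi)$. By \eqref{GU}, the Fourier
transform $\widehat U(t,b)$ is the transition matrix of the system
$w'=H(t,\xi)w$. Hence $\partial_b\widehat U(t,b)=-\widehat U(t,b)H(b,\xi)$.
Every solution of $\D\Psi=0$ consequently satisfies
\[
\partial_b\big[U(t,b)*\Psi(b)\big]=U(t,b)*\big(\partial_b-H(b)\big)\Psi(b)=0,
\]
so that $\Psi(t)=U(t,\varepsilon)*\Psi(\varepsilon)$. This proves
Theorem~\ref{T3}. Theorem~\ref{T2} is the case in which $F=0$ and
$\Psi_\varepsilon$ runs through the columns of $\delta(x-x_0)\Id_4$. \qed

\section{Telescoping approach to the Euler-Poisson-Darboux equation}\label{S4}

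This section does not depend on Sections~\ref{S2} and~\ref{S3}. Here
$\mu\in\mathbb C$ and $s\ne0$ are arbitrary, $\tau$ runs over the half-line
$\tau s>0$, and we omit $\mu$ from the arguments of $K$.

Up to normalization, $K$ is the classical Riemann function of the
Euler-Poisson-Darboux equation \cite{Riemann,Darboux}. Copson~\cite{Copson}
surveys the ways of finding such functions, including Chaundy's use of series.
The link between a Riemann function cut off at the characteristics and a
fundamental solution is also classical; see Mackie~\cite{Mackie}. The idea of
integrating the kernel against solutions of $v_{rr}=Av$ is taken from Yagdjian's
integral transform approach \cite{Y15a,Y15b}.

In \cite{YG} the differential equation for the kernel is deduced from
\cite[Theorem~2.12]{Y15b}. The solution formula is then checked in three cases
by integrations by parts, using four boundary identities whose proof is omitted.
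Palmieri~\cite{P} verifies the equation by substitution into the hypergeometric
equation. The shortest verification known to us is the one used by Li, Xin and
Yin~\cite[Section~2]{LXY}. After a Liouville transformation they pass to the
variable $((\tau+s)^2-r^2)/(4\tau s)$ and convert the resulting Legendre-type
equation into the hypergeometric equation. They then evaluate the boundary terms
in Green's formula on a characteristic triangle. Lemma~\ref{Ltel} replaces all
these steps. Its statement is classical, but we have not found the proof below
in the literature.

\subsection{The kernel as a fundamental solution}

In the half-plane $\Pi:=\{(r,\tau):\tau s>0\}$, let $k(r,\tau)$ be equal to
$K(r,\tau,s)$ on the cone $C:=\{(r,\tau)\in\Pi:|r|\le\tau-s\}$ and to zero
elsewhere.

\begin{lemma}\label{Ltel}
In $\mathcal D'(\Pi)$ we have $(L_\mu-\partial_r^2)k=2\delta(r)\delta(\tau-s)$.
\end{lemma}

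\begin{proof}
Define characteristic coordinates by $\tau=s+p+q$ and $r=p-q$. Then $C$ is the
part of $\Pi$ where $p,q\ge0$, and
\[
\partial_p=\partial_\tau+\partial_r,\qquad
\partial_q=\partial_\tau-\partial_r,\qquad
\delta(p)\delta(q)=2\delta(r)\delta(\tau-s).
\]
On $C$ the numbers $s+p$ and $s+q$ lie between $s$ and $\tau$. It is therefore
enough to work in the open set $\Omega\subset\Pi$ where $1+p/s>0$ and $1+q/s>0$,
which contains $C$.

Put $X_p:=(s+p)\partial_p+\mu$ and $Y_p:=p\,\partial_p+\mu$, and define $X_q$,
$Y_q$ likewise. Multiplying out, we get
\begin{equation}\label{split}
X_pX_q-Y_pY_q=s\tau\,\partial_p\partial_q+s\mu(\partial_p+\partial_q)
=s\tau\,(L_\mu-\partial_r^2).
\end{equation}
The base of the power in \eqref{K} is $(1+p/s)(1+q/s)$, and
$z=\frac p{s+p}\cdot\frac q{s+q}$. So \eqref{series} says that
\begin{equation}\label{sum}
k=\sum_{n=0}^\infty h_n(p)h_n(q),\qquad h_n:=c_n\theta g_n,\qquad
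g_n(p):=\Big(1+\frac ps\Big)^{-\mu}\Big(\frac p{s+p}\Big)^n .
\end{equation}
The terms vanish off $C$, and $0\le z<1$ on $C$. Hence the series converges
uniformly on compact subsets of $\Omega$, and may be differentiated term by term
in $\mathcal D'(\Omega)$.

One differentiation gives $X_pg_0=0$ and, for $n\ge0$,
\[
X_pg_{n+1}=(n+1)\frac s{s+p}\,g_n,\qquad Y_pg_n=(n+\mu)\frac s{s+p}\,g_n .
\]
Among the $h_n$ only $h_0$ has a jump at $p=0$. The jump equals $1$, so it
contributes $s\delta$ to $X_ph_0$ and $p\,\delta=0$ to $Y_ph_0$. Since
$(n+1)c_{n+1}=(n+\mu)c_n$, we obtain, in the sense of distributions,
\begin{equation}\label{ladder}
Xh_0=s\delta,\qquad Xh_{n+1}=Yh_n\quad(n\ge0).
\end{equation}
By \eqref{split}--\eqref{ladder},
\[
s\tau\,(L_\mu-\partial_r^2)k
=\sum_{n=0}^\infty(Xh_n)(p)\,(Xh_n)(q)-\sum_{n=1}^\infty(Xh_n)(p)\,(Xh_n)(q)
=s^2\delta(p)\delta(q).
\]
Divide by $s\tau$, which equals $s^2$ at $p=q=0$.
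\end{proof}

For a continuous function $v$ put
\[
S[v](\tau,s):=\int_0^{\tau-s}K(r,\tau,s)\,v(r)\,dr,\qquad \tau\ge s .
\]

\begin{theorem}\label{Tscalar}
If $v\in C^2(\R)$ is even, then, as distributions on the half-line $\tau s>0$,
\[
L_\mu\big(\theta(\tau-s)S[v]\big)-\theta(\tau-s)S[v'']=v(0)\,\delta(\tau-s).
\]
\end{theorem}

\begin{proof}
Test the identity of Lemma~\ref{Ltel} against $\frac12v(r)\chi(\tau)$, where
$\chi$ is a test function on the half-line. This is permitted because $k$ is
locally bounded and vanishes for $|r|>\tau-s$, and the operator has order two.
Since $k$ is even in $r$, we have $\frac12\int_\R kv\,dr=\theta(\tau-s)S[v]$,
and likewise for $v''$. The assertion follows.
\end{proof}

The proof of Theorems~\ref{T1}--\ref{T3} is now complete.

\subsection{The generalized equation with data $f$, $\varphi_0$, $\varphi_1$}

The formula of \cite[Section~5]{YG} for an arbitrary spatial operator was not
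needed above, but it follows from the same identity. Let $A$ be a linear operator
acting in $x$. As in the proof given in \cite{YG}, we suppose that $A$ may be
moved under the integrals with respect to $r$ and $b$. For a datum $\varphi$, let
$v_\varphi(x,r)$, $r\ge0$, be a solution of
\[
v_{rr}=Av,\qquad v(x,0)=\varphi(x),\qquad v_r(x,0)=0
\]
of class $C^2$ in $r$. Let $v_f(x,r;b)$ be such a solution with datum $f(x,b)$,
continuous in $(r,b)$ together with its first two derivatives in $r$.

\begin{theorem}\label{TEPD}
For $\tau\ge s$, $\tau s>0$, the function
\begin{align*}
u(x,\tau)={}&\int_s^\tau db\int_0^{\tau-b}K(r,\tau,b)\,v_f(x,r;b)\,dr
+\int_0^{\tau-s}K(r,\tau,s)\,v_{\varphi_1}(x,r)\,dr\\
&+\Big(\frac\tau s\Big)^{-\mu}v_{\varphi_0}(x,\tau-s)
+\int_0^{\tau-s}\Big(\frac{2\mu}sK-\partial_sK\Big)(r,\tau,s)\,v_{\varphi_0}(x,r)\,dr
\end{align*}
satisfies $L_\mu u-Au=f$, $u(x,s)=\varphi_0(x)$ and $u_\tau(x,s)=\varphi_1(x)$.
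\end{theorem}

The form given in \cite{YG} is obtained by taking $s=1$, $\mu=im$ and shifting
$\tau$ and $b$ by $1$.

\begin{proof}
Fix $x$ and extend each $v$ evenly in $r$. The function $S=S[v]$ is $C^3$ in
$(\tau,s)$, and $L_\mu S[v]=S[v'']$ for $\tau\ge s$ by Theorem~\ref{Tscalar}. On
the diagonal $\tau=s$ the definition gives $S=0$ and $S_\tau=v(0)$.
Differentiating these two relations along the diagonal and using the equation, we
find that there
\[
S_s=-v(0),\qquad S_{\tau s}=-S_{\tau\tau}=\frac{2\mu}s\,v(0).
\]
Since $K(\tau-s,\tau,s)=(\tau/s)^{-\mu}$, we can write
\[
u=\int_s^\tau S[v_f(x,\cdot\,;b)](\tau,b)\,db+S[v_{\varphi_1}]
+\Big(\frac{2\mu}s-\partial_s\Big)S[v_{\varphi_0}].
\]
The diagonal values give both initial conditions. Now apply $L_\mu$, which
commutes with $2\mu/s-\partial_s$. The upper limit of the first integral
contributes $v_f(x,0;\tau)=f(x,\tau)$. What remains is the expression for $u$
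with each $v$ replaced by $v_{rr}=Av$, and this is $Au$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Copson} E.~T.~Copson, On the Riemann-Green function,
Arch. Rational Mech. Anal. 1 (1958), 324--348.

\bibitem{Darboux} G.~Darboux, Le\c{c}ons sur la th\'eorie g\'en\'erale des
surfaces, Vol.~2, Gauthier-Villars, Paris, 1889.

\bibitem{KP} J.~F.~Koksma, T.~Prokopec, Fermion propagator in cosmological
spaces with constant deceleration, arXiv:0901.4674.

\bibitem{LXY} Q.~Li, Q.~Xin, H.~Yin, Global small data radial symmetric
solutions of 3D semilinear Euler-Poisson-Darboux equations, arXiv:2608.29258.

\bibitem{Mackie} A.~G.~Mackie, Green's functions and Riemann's method,
Proc. Edinburgh Math. Soc. 14 (1965), 293--302.

\bibitem{P} A.~Palmieri, Integral representation formulae for the solution of a
wave equation with time-dependent damping and mass in the scale-invariant case,
arXiv:1905.02408.

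\bibitem{Riemann} B.~Riemann, \"Uber die Fortpflanzung ebener Luftwellen von
endlicher Schwingungsweite, Abh. K\"onigl. Ges. Wiss. G\"ottingen 8 (1860).

\bibitem{Y15a} K.~Yagdjian, Integral transform approach to generalized Tricomi
equations, arXiv:1501.00069.

\bibitem{Y15b} K.~Yagdjian, Integral transform approach to solving Klein-Gordon
equation with variable coefficients, Math. Nachr. 288 (2015), 2129--2152.

\bibitem{Y20} K.~Yagdjian, Fundamental solutions of the Dirac operator in the
Friedmann-Lema\^itre-Robertson-Walker spacetime, arXiv:2006.05571.

\bibitem{Y26} K.~Yagdjian, Propagation of Dirac spherical waves in the expanding
universe, arXiv:2606.20483.

\bibitem{YG} K.~Yagdjian, A.~Galstian, Fundamental solutions for the Dirac
equation in curved spacetime and generalized Euler-Poisson-Darboux equation,
arXiv:2103.01405.

\end{thebibliography}

\end{document}
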